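\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\renewcommand{\P}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\Ch}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\etr}{etr}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{Spectral theory of the non-Abelian quantum Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We diagonalise the open non-Abelian quantum Toda lattice on positive definite matrices, for any number of particles and any matrix size. The eigenfunctions are absolutely convergent integrals of Givental type. For $N$ particles of size $n$, the Plancherel measure is the Sklyanin measure of the scalar lattice with $nN$ particles. The scattering is asymptotically complete, and the scattering operator is an explicit product of two-body operators which satisfy the Yang--Baxter equation. This gives the transition densities of O'Connell's matrix Whittaker diffusions. The Plancherel theorem and asymptotic completeness extend to the Toda lattice attached to any parabolic subgroup of a real reductive group.
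\end{abstract}

\maketitle

\section{Introduction}

The open quantum Toda lattice is diagonalised by Whittaker functions. The corresponding Plancherel theorem \cite{sts,kl,koz,wal} is a basic tool in integrable probability. For example, it is the step which turns the Markov structure behind the O'Connell--Yor polymer into a formula for its law \cite{noc12}.

O'Connell \cite{oc} showed that this Markov structure survives when the particles are $n\times n$ positive definite real matrices. The Hamiltonian is then
\begin{equation}\label{H1}
H=\sum_{j=1}^N\Delta_{X_j}-2\sum_{j=1}^{N-1}\tr(X_j^{-1}X_{j+1}),
\end{equation}
a quantisation of Polyakov's non-Abelian Toda lattice \cite{bmrl}. He constructed eigenfunctions $\psi_\lambda$, $\lambda\in\C^N$, and identified the associated Doob transforms with projections of systems of interacting Brownian particles. Discrete and continuum relatives have since been studied in \cite{abo,kld,bo}. For $n>1$, however, the $\psi_\lambda$ are too few to expand an arbitrary function. He singled out the absence of a Plancherel theory for \eqref{H1} as the obstacle to computing the laws of these processes \cite[Section 7.5]{oc}.

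In this paper we determine the spectral resolution and the scattering theory of $H$, for all $n$ and $N$. Put $M=nN$. We construct eigenfunctions $\Psi_{z,k}$, indexed by $z\in\C^M$ and by an $N$-tuple $k$ of complete flags in $\R^n$, and prove that the kernel of $e^{tH}$ is
$$
\frac{e^{-tN(n^3-n)/48}}{(2\pi)^MM!}\int_{\R^M}\int\Psi_{i\zeta,k}(X)\overline{\Psi_{i\zeta,k}(X')}\,dk\ \frac{e^{-t\|\zeta\|^2}\,d\zeta}{\prod_{a\ne b}\Gamma(i\zeta_a-i\zeta_b)} .
$$
The spectral measure is thus the Sklyanin measure for $nN$ scalar particles. Our main result, Theorem \ref{main}, states that the associated transform is unitary and that the wave operators exist and are complete. For $n=1$ the first statement is the Whittaker--Plancherel theorem, and for $N=1$ it is Helgason's theorem for the space of positive definite matrices.

Each particle carries $n$ momenta and a flag. The interaction reverses the order of all $nN$ momenta and acts on the flags by an explicit unitary operator, which factorises into two-body operators (Theorem \ref{smatrix}). All of this is proved for real and complex matrices, for particles of unequal sizes, and for arbitrary non-zero coupling matrices. Theorem \ref{main} also holds for the lattice attached to any parabolic subgroup of a real reductive group (Theorem \ref{general}).

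Our starting point is that \eqref{H1} is a reduction of the Laplacian on $M\times M$ positive definite matrices by a block triangular group. Reductions of this kind are familiar in the classical theory \cite{ls}, and Korepin \cite{kor} computed a quantum $R$-matrix for the non-Abelian chain. The closest analytic results known to us are those of Wallach \cite{wal}, for minimal parabolic subgroups, and of Gomez \cite{gomez}, for Siegel parabolic subgroups of groups of tube type. Gomez's formula is explicit when the stabiliser of the character is compact; for \eqref{H1} the stabiliser is $GL(n)$.

We use several ideas from earlier work. Our integral formula extends those of \cite{giv,gklo,oc}. Its convergence is proved by combining positivity with Jacquet's method of rank-one functional equations \cite{jac}. To deduce completeness from Harish-Chandra's inversion formula we take a Fourier transform in the character, as in \cite{sv,bp,wal}. In the complex case, the elementary factors of the scattering operator turn out to be the operators from which Derkachov and Manashov \cite{dm} built the $R$-matrix of the non-compact $SL(n,\C)$ spin chain.

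Section 2 fixes notation and recalls the harmonic analysis we need. The eigenfunctions are constructed in Section 3, the heat kernel is computed in Section 4, and the main theorem is proved in Section 5. Section 6 gives applications to the processes of \cite{oc,abo}, and Section 7 treats other groups. An estimate for the free evolution is proved in the appendix.

\section{Preliminaries}

Let $\FF=\R$ and $\theta=1/2$, or $\FF=\C$ and $\theta=1$. Let $\P_n$ be the space of positive definite Hermitian $n\times n$ matrices over $\FF$, and let $K_n$ be $O(n)$ or $U(n)$. We write $|Y|=\det Y$ and $\etr Y=e^{\tr Y}$. Euclidean norms are denoted by $\|\cdot\|$, and $\la z,y\ra=\sum z_ay_a$. Lebesgue measure on $\FF$ is divided by $\pi^\theta$, so that $\int e^{-|x|^2}dx=1$. This fixes the measures on spaces of rectangular and unitriangular matrices.

\subsection{Power functions}
Each $Y\in\P_n$ is uniquely of the form $we^yw^*$, with $w$ upper unitriangular and $y=y(Y)$ real diagonal. Set $\rho_a=\theta(n+1-2a)/2$ and
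$$\mu(dY)=e^{-2\la\rho,y\ra}dw\,dy,\qquad e_z(Y)=e^{\la z+\rho,y\ra},\quad z\in\C^n.$$
The measure $\mu$ is invariant under $Y\mapsto gYg^*$ and $Y\mapsto Y^{-1}$. Let $\Delta$ be the Laplacian of the metric $\tr(Y^{-1}dY)^2$. Then $\Delta e_z=(\la z,z\ra-\|\rho\|^2)e_z$, and $e_z(bYb^*)=e_z(bb^*)e_z(Y)$ for upper triangular $b$. If $A^{(m)}$ denotes the upper left $m\times m$ corner of $A$, then
\begin{equation}\label{minor}
y_1+\dots+y_m=-\log|(Y^{-1})^{(m)}|.
\end{equation}
Integrating first over $w$ and then over $y$ gives, when each gamma function has an argument with positive real part,
\begin{equation}\label{gamma}
\int e_z(Z)|Z|^s\etr(-Y^{-1}Z)\mu(dZ)=e_z(Y)|Y|^s\prod_{a=1}^n\Gamma\Big(z_a+s-\frac{\theta(n-1)}2\Big).
\end{equation}

\subsection{Harmonic analysis}\label{harm}
Let
$$c(z)=\prod_{a<b}\frac{\Gamma(z_a-z_b)}{\Gamma(z_a-z_b+\theta)},\qquad \phi_z(Y,Y')=\int_{K_n}e_z(k^*Yk)e_{-z}(k^*Y'k)\,dk,$$
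where the Haar measure $dk$ has total mass $c(\rho)$. The kernel $\phi_z$ is $GL(n,\FF)$-invariant and symmetric in $z$. Write $\gap(x)=\min_a(x_a-x_{a+1})$ and $\Ch=\{x\in\R^n:\gap(x)>0\}$. Let $\gamma(Y)$ be the vector of logarithms of the eigenvalues of $Y$, in decreasing order. The following facts are standard; see \cite[Chapter IV]{hel1}, \cite[Chapter III]{hel2} and \cite{gv}.

\begin{itemize}
\item[(H1)] The kernel of $e^{t\Delta}$ with respect to $\mu$ has Gaussian decay in the distance, and equals
$$p_t(Y,Y')=\frac1{(2\pi)^nn!}\int_{\R^n}e^{-t(\|\zeta\|^2+\|\rho\|^2)}\phi_{i\zeta}(Y,Y')\frac{d\zeta}{|c(i\zeta)|^2}.$$
\item[(H2)] Let $T$ be the diagonal subgroup of $K_n$. For either sign, integration against $(2\pi)^{-n/2}e_{i\zeta}(k^*Yk)/c(i\zeta)$ is a unitary map from $L^2(\pm\Ch\times K_n/T,d\zeta\,dk)$ onto $L^2(\P_n,\mu)$.
\item[(H3)] The image of $\mu$ under $\gamma$ has a density which is at most $c(\rho)e^{2\la\rho,\gamma\ra}$, and is asymptotic to this as $\gap(\gamma)\to\infty$. For some $d$ we have $\phi_0(Y,I)\le C(1+\la\rho,\gamma\ra)^de^{-\la\rho,\gamma\ra}$. For $\gap(\gamma)\ge1$, and locally uniformly in real $\zeta$ with distinct entries,
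$$e^{\la\rho,\gamma\ra}\phi_{i\zeta}(Y,I)=\sum_{w\in S_n}c(iw\zeta)e^{i\la w\zeta,\gamma\ra}+O(e^{-\gap(\gamma)/2}).$$
\item[(H4)] The vector $y(Y)$ lies in the convex hull of the permutations of $\gamma(Y)$.
\end{itemize}

\subsection{The lattice}
Fix sizes $n_1,\dots,n_N$, with sum $M$, and divide $\{1,\dots,M\}$ into consecutive blocks of these sizes. Accordingly, write $z\in\C^M$ as $(z^1,\dots,z^N)$. We regard $\X=\prod_j\P_{n_j}$ and $K=\prod_jK_{n_j}$ as spaces of block diagonal matrices, with the product measures $\mu$ and $dk$. Let $\F=K/T$, a product of $N$ flag manifolds.

From now on $\rho,e_z,c,\phi_z,p_t$ and $\Ch$ refer to $\P_M$. The corresponding objects for $\X$ carry a superscript $0$. Thus $\rho^0$ is the concatenation of the vectors $\rho$ of the factors, $\phi_z^0$ is the product of their spherical kernels, and
$$c^0(z)=\prod_jc(z^j),\qquad e^0_{z,k}(X)=\prod_je_{z^j}(k_j^*X_jk_j),\qquad H^0=\sum_j\Delta_{X_j}.$$
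For $X\in\X$ we put $\gamma(X)=(\gamma(X_1),\dots,\gamma(X_N))$.

A \emph{coupling} is a sequence $\xi=(\xi_1,\dots,\xi_{N-1})$, where $\xi_j$ is an $n_j\times n_{j+1}$ matrix. It is \emph{non-degenerate} if every $\xi_j$ is non-zero. Define
$$H=H^0-V,\qquad V(X)=2\sum_{j=1}^{N-1}\tr(X_j^{-1}\xi_jX_{j+1}\xi_j^*).$$
This is \eqref{H1} when $n_j=n$ and $\xi_j=I$. Since $\X$ is complete and $V\ge0$ is smooth, $H$ is essentially self-adjoint on $C_c^\infty(\X)$. Let $h_t$ be the kernel of $e^{tH}$ with respect to $\mu$.

\subsection{Reduction}\label{reduction}
Let $U$ be the group of block lower triangular matrices with identity diagonal blocks. For $u\in U$ put $\bar u=(u_{j+1,j})_{j<N}$ and
$$\xi(u)=2\Re\sum_j\tr(\xi_ju_{j+1,j}).$$
This is a homomorphism from $U$ to $\R$. Each $Y\in\P_M$ is uniquely $uXu^*$ with $u\in U$ and $X\in\X$, and
$$\mu(dY)=\delta(X)^2du\,\mu(dX),\qquad\delta(X)=\prod_{j<p}|X_j|^{\theta n_p/2}|X_p|^{-\theta n_j/2}.$$
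Note that $e_z(k^*Xk)=\delta(X)e^0_{z,k}(X)$. In these coordinates the metric is that of $\X$ plus $2\tr(X^{-1}\omega X\omega^*)$, where $\omega=u^{-1}du$. The squared length of the differential of $\xi(u)$ is therefore $V(X)$. Hence, for smooth $f$ on $\X$ and $F$ on $\R$,
\begin{equation}\label{red}
(\Delta+\|\rho\|^2)\big[\delta^{-1}f(X)F(\xi(u))\big]=\delta^{-1}\big[F\,(H^0+\|\rho^0\|^2)f+F''\,Vf\big].
\end{equation}

We use two standard integral formulas \cite{hel1,gv}. The first expresses the integral defining $\phi_z$ in the non-compact picture:
\begin{equation}\label{noncompact}
\phi_z(Y,Y')=\int_K\int_Ue_z(k^*uYu^*k)\,e_{-z}(k^*uY'u^*k)\,du\,dk.
\end{equation}
The second is the Gindikin--Karpelevich formula. If $\Re(z_a-z_b)>0$ whenever $a<b$ lie in different blocks, then
\begin{equation}\label{GK}
\int_Ue_z(vv^*)\,dv=c(z)/c^0(z).
\end{equation}

For $v\in U$ let $r(v)=-\la\rho,y(vv^*)\ra$ and $\sigma(dv)=e_0(vv^*)dv=e^{-r(v)}dv$. Then, for some $d$ and all $R\ge1$,
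\begin{equation}\label{r}
r(v)\ge0,\qquad\|\bar v\|\le Ce^{Cr(v)},\qquad\sigma\{r\le R\}\le CR^d.
\end{equation}
Indeed, by \eqref{minor}, $r(v)$ is $\theta$ times the sum of the logarithms of the leading minors of $(vv^*)^{-1}$. By the Cauchy--Binet formula, the $m$th minor is at least $1+|(v^{-1})_{bm}|^2$ for every $b>m$. This gives the first two bounds. The third follows from \eqref{GK} with $z=\rho/R$.

\section{Whittaker functions}

\subsection{Definition}
The recursion in \cite{oc} removes one particle at a time. Ours removes one row and column of the last particle.

Let $\X'$ be the space with sizes $(n_1,\dots,n_{N-1},n_N-1)$, and let $\xi'$ be obtained from $\xi$ by deleting the last column of $\xi_{N-1}$. For $Z\in\X'$, we add a zero last row and column to $Z_N$ when it appears in a trace or a sum, but not in a determinant. If $n_N=1$, then $\X'$ has $N-1$ factors, $Z_N=0$ and $|Z_N|=1$. For $X\in\X$ and $Z\in\X'$ define
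\begin{multline}\label{Lambda}
\Lambda_\nu(X,Z)=|Z_N|^{\theta/2}\prod_{j=1}^N\Big(\frac{|X_j|}{|Z_j|}\Big)^{\nu-\theta(n_j-1)/2}\\
\times\exp\Big(-\sum_{j=1}^N\tr(X_j^{-1}Z_j)-\sum_{j=1}^{N-1}\tr(Z_j^{-1}\xi_jX_{j+1}\xi_j^*)\Big).
\end{multline}
Starting from the constant $1$ when $M=0$, and writing $z'=(z_1,\dots,z_{M-1})$, set
\begin{equation}\label{rec}
\Psi_{z,I}(X;\xi)=\int_{\X'}\Lambda_{z_M}(X,Z)\Psi_{z',I}(Z;\xi')\,\mu(dZ).
\end{equation}
For $k\in K$ let $(k^*\xi k)_j=k_j^*\xi_jk_{j+1}$, and put
$$\Psi_{z,k}(X;\xi)=\Psi_{z,I}(k^*Xk;k^*\xi k).$$
This depends only on $kT$. We write $\Psi_z(X;\xi)$ for the resulting function on $\F$, and often omit $\xi$.

Iterating \eqref{rec} gives an integral over arrays with $M$ rows, whose last row is fixed. The parameter enters only through the factor $e^{\la z,x\ra}$, where $e^{x_m}$ is the ratio of the determinants of rows $m$ and $m-1$. So $z\mapsto\Psi_{z,k}(X)$ is the Laplace transform of a positive measure on $\R^M$. In particular it is defined, with values in $[0,\infty]$, for all real $z$.

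\subsection{Interpretation as eigenfunctions}
Define the Jacquet integral
\begin{equation}\label{J}
J_{z,k}(X;\xi)=\delta(X)\int_Ue_z(k^*uXu^*k)e^{-i\xi(u)}du.
\end{equation}
Write $X=ll^*$, with $l$ block diagonal and $k^*l$ upper triangular. The substitution $u=lvl^{-1}$, for which $du=\delta(X)^{-2}dv$, gives
\begin{equation}\label{J2}
J_{z,k}(X;\xi)=e^0_{z,k}(X)\int_Ue_z(vv^*)e^{-i\xi(lvl^{-1})}dv.
\end{equation}
Thus the integral converges absolutely in the range of \eqref{GK}, and is jointly continuous there in all its variables. If $X$ is replaced by $Y\in\P_M$ in the integral in \eqref{J}, we obtain an eigenfunction of $\Delta$, whose value at $uXu^*$ is $\delta(X)^{-1}J_{z,k}(X)e^{i\xi(u)}$. So \eqref{red} gives
\begin{equation}\label{ev}
HJ_{z,k}=(\la z,z\ra-\|\rho^0\|^2)J_{z,k}.
\end{equation}

Let $\D$ be the set of $x\in\R^M$ such that, for $a<b$, we have $x_a-x_b>0$ if $a,b$ lie in different blocks, and $x_a-x_b>-\theta$ otherwise.

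\begin{prop}\label{givental}
If $\Re z\in\D$ then, for all $\xi$ and $k$, the integral defining $\Psi_{z,k}$ converges absolutely, and
$$\Psi_{z,k}=\prod_{a<b}\Gamma(z_a-z_b+\theta)\,J_{z,k}.$$
\end{prop}

\begin{proof}
Conjugating $u$ by $k$, we may assume that $k=I$. We use induction on $M$, the case $M=1$ being trivial. Let $\nu=z_M$, and define $Y'\in\P_{M-1}$ by $Y'^{-1}=(Y^{-1})^{(M-1)}$. By \eqref{minor},
$$e_z(Y)=|Y|^{\nu-\theta(M-1)/2}|Y'|^{\theta M/2-\nu}e_{z'}(Y').$$
Applying \eqref{gamma} on $\P_{M-1}$, and padding $W$ with zeros in the trace, we obtain
\begin{multline}\label{step}
\prod_{a<M}\Gamma(z_a-\nu+\theta)\,e_z(Y)\\=|Y|^{\nu-\theta(M-1)/2}\int_{\P_{M-1}}e_{z'}(W)|W|^{\theta M/2-\nu}\etr(-Y^{-1}W)\mu(dW).
\end{multline}
Insert this in \eqref{J} with $Y=uXu^*$. Write $W=u'Zu'^*$, where $Z\in\X'$ and $u'$ belongs to the group $U'\subset U$ attached to $\X'$. Then $\mu(dW)=\delta'(Z)^2du'\mu(dZ)$. Replace $u$ by $v=u^{-1}u'$, so that $\xi(u)=\xi'(u')-\xi(v)$.

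The integral over $u'$ now equals $J_{z',I}(Z;\xi')/\delta'(Z)$. Since
$$\tr(Y^{-1}W)=\sum_j\tr(X_j^{-1}Z_j)+\sum_{j<p}\tr(X_p^{-1}v_{pj}Z_jv_{pj}^*),$$
the integral over $v$ is Gaussian. It equals the exponential factor in \eqref{Lambda} times
$$\prod_{j<p}|X_p|^{\theta n_j}|Z_j|^{-\theta n_p}.$$
We combine this with $\delta(X)\delta'(Z)$ and with the determinants in \eqref{step}. The total exponent of $|X_j|$ is $\nu-\theta(n_j-1)/2$. That of $|Z_j|$ is $\theta(n_j-1)/2-\nu$ for $j<N$, and $\theta n_N/2-\nu$ for $j=N$. This is the kernel \eqref{Lambda}, as required.

For $\xi=0$ and real $z\in\D$, all the integrands are positive and the result is finite by \eqref{GK}. This case dominates the general one, which justifies the changes in the order of integration.
\end{proof}

\begin{rem}
Suppose $n_j=n$ and $\xi_j=I$. Take $z=\lambda-\rho^0$, where $\lambda$ is equal to $\lambda_j$ on the $j$th block and $\lambda_j-\lambda_{j+1}>\theta(n-1)$. The same computation, with the whole last block removed at once, gives the recursion of \cite[Section 7.2]{oc}. Thus $J_{z,k}$ is a constant multiple of $\psi_\lambda$ for these special values of $z$.
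\end{rem}

\subsection{Functional equations}
Let $\xi$ be non-degenerate and let $\tau_m$ be the transposition of $m$ and $m+1$. We define operators $S_m(\nu)$ on functions on $\F$. There are two cases.

(a) Suppose $m$ is the last index of the $j$th block. Let $\chi_j(k)$ be the bottom left entry of $k_j^*\xi_jk_{j+1}$, which is non-zero for almost all $k$. Set
$$S_m(\nu)f(k)=|\chi_j(k)|^{-2\nu}f(k).$$

(b) Suppose $m$ and $m+1$ lie in the same block. Let $h$ run over the copy of $K_2$ acting on these two coordinates, with Haar probability measure $dh$. For $0<\Re\nu<\theta$ set
$$S_m(\nu)f(k)=\frac{\Gamma(\theta)\Gamma(\theta-\nu)}{\Gamma(2\theta)\Gamma(\nu)}\int f(kh)|h_{m+1,m}|^{2\nu-2\theta}dh.$$
The flags $khT$ form a sphere of dimension $2\theta$. By the Funk--Hecke formula, $S_m(\nu)$ acts on its spherical harmonics of degree $\ell$ by
$$\Gamma(\ell+\theta-\nu)/\Gamma(\ell+\theta+\nu).$$
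This extends $S_m(\nu)$ to a strongly continuous family on $L^2(\F)$ for $0\le\Re\nu<\theta$.

In both cases $S_m(\nu)$ is unitary for imaginary $\nu$.

\begin{prop}\label{fe}
Let $z$ be real and $\nu=z_m-z_{m+1}$. In case (a) assume $\chi_j(k)\ne0$, and in case (b) assume $0<\nu<\theta$. Then, as an identity in $[0,\infty]$,
\begin{equation}\label{feq}
\Psi_{\tau_mz,k}(X)=[S_m(\nu)\Psi_z(X)](k).
\end{equation}
The identity also holds for complex $z$ if both sides are finite at $\Re z$.
\end{prop}

\begin{proof}
(a) We may take $k=I$. Denote rows $m-1$, $m$ and $m+1$ of the array by $Z$, $Y$ and $X$. The last entry $X_{j+1}$ is a scalar, and we replace $\xi_j$ by its first column. The dependence on $z_m,z_{m+1}$ and $Y$ is contained in
\begin{equation}\label{middle}
|X|^{z_{m+1}}|Z|^{-z_m}\prod_{p=1}^j\int|Y_p|^\nu\etr(-B_pY_p-A_pY_p^{-1})\mu(dY_p),
\end{equation}
where $B_1=X_1^{-1}$ and
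$$A_p=Z_p+\xi_pX_{p+1}\xi_p^*,\qquad B_{p+1}=X_{p+1}^{-1}+\xi_p^*Z_p^{-1}\xi_p.$$
Sylvester's identity gives $|A_p|=|Z_p||X_{p+1}||B_{p+1}|$ for $p<j$. Since the last row and column of $Z_j$ vanish, $|A_j|=|Z_j|X_{j+1}|\chi_j|^2$. Therefore
$$\prod_{p=1}^j|A_p|/|B_p|=|X||Z||\chi_j|^2.$$
Let $G_p$ be the positive definite solution of $G_pB_pG_p=A_p$. The substitution $Y_p\mapsto G_pY_p^{-1}G_p$ preserves $\mu$ and the exponential. It replaces $\nu$ by $-\nu$ and produces the factor $(|A_p|/|B_p|)^\nu$. So \eqref{middle} equals $|\chi_j|^{2\nu}$ times the same expression with $z_m$ and $z_{m+1}$ exchanged.

(b) Let $\omega=(h_{mm},h_{m+1,m})^t$. By \eqref{minor},
$$e_z(h^*Yh)=e_z(Y)\,(\omega^*Q\omega/Q_{11})^{-\nu-\theta},$$
where $Q\in\P_2$ is a Schur complement in $(Y^{-1})^{(m+1)}$, with $Q_{11}=e^{-y_m}$ and $|Q|=e^{-y_m-y_{m+1}}$. The ratio $x=\omega_1/\omega_2$ has density $\Gamma(2\theta)\Gamma(\theta)^{-1}(1+|x|^2)^{-2\theta}$. Completing the square,
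$$\int_\FF\big(Q_{11}|x|^2+2\Re(\bar xQ_{12})+Q_{22}\big)^{-\nu-\theta}dx=\frac{\Gamma(\nu)}{\Gamma(\nu+\theta)}Q_{11}^{\nu-\theta}|Q|^{-\nu}.$$
It follows that
$$\int e_z(h^*Yh)|h_{m+1,m}|^{2\nu-2\theta}dh=\frac{\Gamma(2\theta)\Gamma(\nu)}{\Gamma(\theta)\Gamma(\nu+\theta)}e_{\tau_mz}(Y).$$
Together with \eqref{J} and Proposition \ref{givental}, this proves \eqref{feq} on the non-empty open set where $z,\tau_mz\in\D$ and $0<\nu<\theta$.

After multiplication by $\Gamma(\nu)$, both sides of \eqref{feq} are Laplace transforms in $z$ of positive measures, since this is true of $\Gamma(\nu)$ and $\Gamma(\theta-\nu)$. Two such measures coincide if their transforms are finite and equal on an open set. This proves all the remaining claims.
\end{proof}

\subsection{Convergence}
The spectrum will correspond to $\Re z=0$, where the Jacquet integral diverges. The integral \eqref{rec} behaves better.

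\begin{prop}\label{conv}
For each $\alpha>0$ there is $\eps>0$ with the following property. If $\|\Re z\|<\eps$ and $\xi$ is non-degenerate, then the integral defining $\Psi_{z,k}(X;\xi)$ converges absolutely for almost all $k$, and
\begin{equation}\label{bound}
\|\Psi_z(X;\xi)\|_{L^2(\F)}\le C(X)\prod_j(1+\|\xi_j\|^{-\alpha}),
\end{equation}
where $C(X)$ is locally bounded. As an $L^2(\F)$-valued function, $\Psi_z(X;\xi)$ is holomorphic in $z$ and jointly continuous in $(z,X,\xi)$.
\end{prop}

\begin{proof}
Assume $M\ge2$, and let $x$ be a small positive multiple of $\rho$. Then $x\in\D$, so $\Psi_x(X;\xi)\le\Psi_x(X;0)$ is bounded on $\F$, locally uniformly in $X$.

Any permutation $wx$ of $x$ can be reached from $x$ by at most $R=M(M-1)/2$ adjacent transpositions, each of which moves a larger entry to the right of a smaller one. By Proposition \ref{fe}, $\Psi_{wx}$ is obtained from $\Psi_x$ by applying at most $R$ operators $S_m(\nu)$, with $\nu$ small and positive.

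An operator of type (b) is a convolution with an integrable function, so it is bounded on every $L^p(\F)$. For type (a), note that $\chi_j=\omega^*\xi_j\omega'$, where $\omega$ and $\omega'$ are independent uniform unit vectors. Integrating over $\omega$ and then over $\omega'$ gives
$$\int|\chi_j|^{-q}dk\le C_q\|\xi_j\|^{-q},\qquad0\le q<1.$$
So $|\chi_j|^{-2\nu}$ has norm at most $C\|\xi_j\|^{-2\nu}$ in $L^{2R}(\F)$. By H\"older's inequality, \eqref{bound} holds for $z=wx$, provided $x$ is small enough.

If $\Re z$ lies in the convex hull of the points $wx$, then $|e^{\la z,\cdot\ra}|\le\sum_we^{\la wx,\cdot\ra}$. The integral defining $\Psi_z$ is then dominated by $\sum_w\Psi_{wx}$. This convex hull is a neighbourhood of $0$ in the hyperplane $\sum x_a=0$, and adding $s$ to every $z_a$ multiplies $\Psi_z$ by $|X|^s$. This proves absolute convergence, the bound and holomorphy.

Joint continuity holds for $\Re z\in\D$, by Proposition \ref{givental}. Vitali's theorem and \eqref{bound} extend it to the whole tube.
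\end{proof}

By continuity, $\Psi_{i\zeta}$ satisfies the eigenvalue equation \eqref{ev}, in the sense of distributions. Likewise, \eqref{feq} holds in $L^2(\F)$ for all imaginary $z$.

\section{The heat kernel}

Write $(\cdot,\cdot)$ for the inner product of $L^2(\F)$. The proofs of Theorems \ref{heat} and \ref{main} use the preceding construction only through the following lemma.

\begin{lem}\label{key}
\begin{itemize}
\item[(A)] There is $d$ such that, for all $X,X'\in\X$,
$$\int_U\phi_0(uXu^*,X')(1+\|\bar u\|^2)^{-d}du<\infty.$$
\item[(B)] For non-degenerate $\xi$, the $L^2(\F)$-valued function $J_{i\zeta+\eps\rho}(X;\xi)$ extends continuously to $\eps=0$, jointly in $(\eps,\zeta,X,\xi)$. For small $\eps\ge0$ its norm is at most $Ce^{C\|\zeta\|}$, locally uniformly in $X$ and $\xi$.
\end{itemize}
\end{lem}

\begin{proof}
Part (B) follows from Propositions \ref{givental} and \ref{conv} and Stirling's formula.

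Let $\varphi$ be an integrable function of the coupling, and put $\hat\varphi(v)=\int\varphi(\xi)e^{-i\xi(v)}d\xi$. This is a Euclidean Fourier transform, evaluated at $\bar v$. For $z=i\zeta+\eps\rho$ with $\eps>0$, Fubini's theorem gives
\begin{multline}\label{star}
\int\varphi(\xi)\,\big(J_z(X;\xi),J_z(X';\xi)\big)\,d\xi\\
=\delta(X)\delta(X')\int_U\hat\varphi(v)\int_K\int_Ue_z(k^*uvXv^*u^*k)\,e_{\bar z}(k^*uX'u^*k)\,du\,dk\,dv.
\end{multline}
Take $\zeta=0$ and $\hat\varphi(v)=(1+\|\bar v\|^2)^{-d}$, with $d$ so large that $\varphi$ is bounded. This $\varphi$ also decays exponentially. By \eqref{bound} with $\alpha<1/2$, the left side stays bounded as $\eps\to0$. The integrand on the right is positive, so (A) follows from Fatou's lemma and \eqref{noncompact}.
\end{proof}

For real $\zeta$ with distinct entries, define the normalised eigenfunctions
\begin{equation}\label{E}
E_{\zeta,k}=\frac{J_{i\zeta,k}}{(2\pi)^{M/2}c(i\zeta)},\qquad E^0_{\zeta,k}=\frac{e^0_{i\zeta,k}}{(2\pi)^{M/2}c^0(i\zeta)}.
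\end{equation}
By Proposition \ref{givental}, $E_{\zeta,k}=(2\pi)^{-M/2}\Psi_{i\zeta,k}/\prod_{a<b}\Gamma(i\zeta_a-i\zeta_b)$.

\begin{thm}\label{heat}
Let $\xi$ be non-degenerate. The inner product $(E_\zeta(X),E_\zeta(X'))$ is symmetric in $\zeta$ and, for all $t>0$ and $X,X'\in\X$,
\begin{equation}\label{hk}
h_t(X,X')=\int_{\Ch}e^{-t(\|\zeta\|^2+\|\rho^0\|^2)}\big(E_\zeta(X),E_\zeta(X')\big)\,d\zeta.
\end{equation}
\end{thm}

This is the formula stated in the introduction.

\begin{proof}
Let $u_tX_tu_t^*$ be the diffusion on $\P_M$ with generator $\Delta$. By \eqref{red}, $X_t$ is the Doob transform by $\delta$ of the diffusion with generator $H^0$. Given the path of $X$, the variable $\xi(u_t)-\xi(u_0)$ is centred Gaussian with variance $2\int_0^tV(X_s)ds$. The Feynman--Kac formula therefore gives
\begin{equation}\label{FK}
h_t(X,X')=e^{t(\|\rho\|^2-\|\rho^0\|^2)}\delta(X)\delta(X')\int_Up_t(uXu^*,X')e^{-i\xi(u)}du.
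\end{equation}
By the Gaussian decay of $p_t$, this integral converges absolutely and is continuous in $X,X'$ and $\xi$.

Let $\varphi$ be smooth, with compact support in the set of non-degenerate couplings. Then $\hat\varphi$ is a Schwartz function of $\bar v$. Since $r\ge0$, we have
$$|e_{i\zeta+\eps\rho}(k^*uXu^*k)|\le C(X)\,e_0(k^*uXu^*k),\qquad u\in U,\quad0\le\eps\le1.$$
By \eqref{noncompact} and Lemma \ref{key}(A), dominated convergence applies to the right side of \eqref{star} as $\eps\to0$. By Lemma \ref{key}(B), it applies to the left side. We obtain
\begin{equation}\label{local}
\int\varphi(\xi)\big(J_{i\zeta}(X;\xi),J_{i\zeta}(X';\xi)\big)d\xi=\delta(X)\delta(X')\int_U\hat\varphi(v)\phi_{i\zeta}(vXv^*,X')\,dv.
\end{equation}
The right side is symmetric in $\zeta$, as is $|c(i\zeta)|$. Since $\varphi$ is arbitrary and the integrand on the left is continuous in $\xi$, the first claim follows.

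Now integrate \eqref{local} against $e^{-t\|\zeta\|^2}|c(i\zeta)|^{-2}d\zeta$. Fubini's theorem applies, because $|\phi_{i\zeta}|\le\phi_0$. By (H1) and \eqref{FK}, the two sides of \eqref{hk} have the same integral against $\varphi(\xi)d\xi$. Both are continuous in non-degenerate $\xi$, so they are equal.
\end{proof}

\section{The Plancherel theorem and scattering}

\subsection{Wave operators}
Let $\mathcal H_\pm=L^2(\pm\Ch\times\F,d\zeta\,dk)$. For compactly supported $g\in\mathcal H_\pm$ define
$$\E_\pm g(X)=\iint g(\zeta,k)E_{\zeta,k}(X)\,d\zeta\,dk,\qquad\E^0_\pm g(X)=\iint g(\zeta,k)E^0_{\zeta,k}(X)\,d\zeta\,dk.$$
By (H2), $\E^0_\pm$ extends to an isometry into $L^2(\X)$. The range of $\E^0_+$ consists of the free states in which every momentum of particle $j$ exceeds every momentum of particle $j+1$. In the range of $\E^0_-$ the order is reversed.

\begin{thm}\label{main}
Let $\xi$ be non-degenerate.
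\begin{itemize}
\item[(i)] The operator $\E_\pm$ extends to a unitary map from $\mathcal H_\pm$ onto $L^2(\X,\mu)$, and $\E_\pm^*H\E_\pm$ is multiplication by $-\|\zeta\|^2-\|\rho^0\|^2$.
\item[(ii)] The wave operators $\Omega_\pm=\lim_{t\to\pm\infty}e^{-itH}e^{itH^0}$ exist as strong limits on the ranges of $\E^0_\pm$, and $\Omega_\pm\E^0_\pm=\E_\pm$. In particular they are onto $L^2(\X,\mu)$.
\end{itemize}
\end{thm}

\begin{proof}
We treat the upper sign and omit it from the notation. The other case is identical, with both $t$ and $\zeta$ of the opposite sign.

For $f\in C_c^\infty(\X)$ let $\hat f(\zeta,k)=\int f\overline{E_{\zeta,k}}\,d\mu$. Integrating \eqref{hk} against $\overline{f(X)}f(X')$ and letting $t\downarrow0$ shows that $f\mapsto\hat f$ is an isometry into $\mathcal H$. Its adjoint is $\E$, so $\E$ is a contraction and $\E\E^*=I$. By \eqref{ev} and essential self-adjointness, $\E^*$ intertwines $H$ with multiplication by $-\|\zeta\|^2-\|\rho^0\|^2$. Hence, writing $g_t=e^{-it\|\zeta\|^2}g$,
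$$\E g_t=e^{it(H+\|\rho^0\|^2)}\E g,\qquad\E^0g_t=e^{it(H^0+\|\rho^0\|^2)}\E^0g.$$
It is enough to prove that, for all $g\in\mathcal H$,
\begin{equation}\label{goal}
\|\E g_t-\E^0g_t\|_2\to0,\qquad t\to+\infty.
\end{equation}
Indeed, this gives $\Omega\E^0=\E$. It also shows that $\E$ is an isometry, and hence unitary.

Fix $\zeta_0\in\Ch$ and let $\kappa=\gap(\zeta_0)$. Let $B$ be the open ball about $\zeta_0$ of a small radius $\eta$, chosen below in terms of $\kappa$. By density and a partition of unity, we may assume that $g\in C_c^\infty(B\times\F)$. Define
$$\W_t=\{X\in\X:\|\gamma(X)-2t\zeta_0\|\le4\eta t\}.$$
Lemma \ref{free} in the appendix shows that the norm of $\E^0g_t$ on $\W_t$ tends to $\|g\|_2$. Since $\E g_t$ and $\E^0g_t$ both have norm at most $\|g\|_2$, it suffices to show that their difference tends to zero in $L^2(\W_t)$.

Put
$$G_t(x,k)=(2\pi)^{-M/2}\int e^{i\la\zeta,x\ra-it\|\zeta\|^2}\frac{g(\zeta,k)}{c(i\zeta)}\,d\zeta.$$
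This is a Schwartz function of $x$, and is bounded uniformly in $t$. Integration by parts gives, for every $d$ and $t\ge1$,
\begin{equation}\label{nsp}
|G_t(x,k)|\le C_d(t+\|x\|)^{-d}\qquad\text{if }\|x-2t\zeta_0\|\ge4\eta t.
\end{equation}
Write $x=y(k^*Xk)$ and $y_v=y(vv^*)$. Insert \eqref{J2}, with $z=i\zeta+\eps\rho$, in the definition of $\E g_t$, integrate over $\zeta$, and let $\eps\to0$. The limit is justified by Lemma \ref{key}(B) and \eqref{r}, and gives
$$\E g_t(X)=\int_Ke^0_{0,k}(X)\int_UG_t(x+y_v,k)\,e^{-i\xi(lvl^{-1})}\sigma(dv)\,dk.$$
By \eqref{GK}, the same formula with $\xi=0$ gives $\E^0g_t(X)$. We therefore have to estimate
\begin{equation}\label{err}
\int_U|G_t(x+y_v,k)|\,\big|e^{-i\xi(lvl^{-1})}-1\big|\,\sigma(dv).
\end{equation}

Let $X\in\W_t$. For small $\eta$ we have $\gap(\gamma(X))\ge\kappa t$, and so $V(X)\le Ce^{-\kappa t}$. Applying (H4) in each block gives $\la\rho,x\ra\le\la\rho,\gamma(X)\ra$ and $\|x\|\le Ct$.

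First consider those $v$ for which $\|x+y_v-2t\zeta_0\|\le4\eta t$. For these,
$$r(v)=-\la\rho,y_v\ra\le\la\rho,\gamma(X)-x-y_v\ra\le8\eta t\|\rho\|.$$
By the Cauchy--Schwarz inequality and \eqref{r}, if $\eta$ is small enough,
$$|\xi(lvl^{-1})|\le CV(X)^{1/2}\|\bar v\|\le Ce^{-\kappa t/4}.$$
This set of $v$ has $\sigma$-measure polynomial in $t$, so its contribution to \eqref{err} is exponentially small.

For the other $v$, \eqref{nsp} and the bound on $\|x\|$ give $|G_t(x+y_v,k)|\le C_d(t+r(v))^{-d}$. By \eqref{r}, their contribution is smaller than any power of $t$.

Integrating over $k$, we conclude that, for every $d$,
$$|\E g_t(X)-\E^0g_t(X)|\le C_d\,t^{-d}\phi^0_0(X,I),\qquad X\in\W_t.$$
By (H3), the norm of $\phi^0_0(\cdot,I)$ in $L^2(\W_t)$ grows at most polynomially in $t$. This proves \eqref{goal}.
\end{proof}

\subsection{The scattering operator}
Set $R_m(\nu)=\Gamma(\nu)\Gamma(-\nu)^{-1}S_m(\nu)$, which is unitary for imaginary $\nu$. The functional equation \eqref{feq} becomes
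$$E_{\tau_m\zeta}(X)=R_m(i\zeta_m-i\zeta_{m+1})E_\zeta(X).$$
Given a word for $w\in S_M$ in the transpositions $\tau_m$, let $R_w(\zeta)$ be the corresponding product of these operators, so that $E_{w\zeta}=R_w(\zeta)E_\zeta$. Let $w_0$ be the permutation which reverses the order, and let $\mathsf T$ denote the transpose with respect to the bilinear form $\int fg\,dk$. Note that $R_m(\nu)^{\mathsf T}=R_m(\nu)$.

\begin{thm}\label{smatrix}
Let $\xi$ be non-degenerate. The operator $R_w(\zeta)$ does not depend on the word chosen for $w$. The scattering operator $\Omega_+^*\Omega_-$ maps $\E^0_-g_-$ to $\E^0_+g_+$, where
$$g_+(\zeta)=R_{w_0}(\zeta)^{\mathsf T}g_-(w_0\zeta),\qquad\zeta\in\Ch.$$
It is thus a product of $M(M-1)/2$ elementary factors, one for each pair of momenta.
\end{thm}

\begin{proof}
For almost every $\zeta\in\Ch$, the vectors $E_\zeta(X)$, $X\in\X$, span a dense subspace of $L^2(\F)$. Otherwise a measurable choice of annihilating vectors would give a non-zero element of the kernel of $\E_+$. By the functional equation, the same holds in every chamber. Two words for $w$ give operators which agree on these vectors. They are therefore equal for almost all $\zeta$, and then for all $\zeta$ by strong continuity.

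By Theorem \ref{main}, the amplitudes are related by $\E_+g_+=\E_-g_-$. Substituting $w_0\zeta$ for $\zeta$ in the integral $\E_-g_-$ gives the formula.
\end{proof}

For the lattice \eqref{H1}, let $w_j$ be the permutation which exchanges blocks $j$ and $j+1$. Then $R_{w_j}(\zeta)$ is a product of $n^2$ elementary factors. It is a fixed operator $\mathcal R(\zeta^j,\zeta^{j+1})$, applied to the flags of particles $j$ and $j+1$. The relation $w_1w_2w_1=w_2w_1w_2$ gives the Yang--Baxter equation
$$\mathcal R_{12}(\zeta^2,\zeta^3)\mathcal R_{23}(\zeta^1,\zeta^3)\mathcal R_{12}(\zeta^1,\zeta^2)=\mathcal R_{23}(\zeta^1,\zeta^2)\mathcal R_{12}(\zeta^1,\zeta^3)\mathcal R_{23}(\zeta^2,\zeta^3).$$
Now $w_0$ is a product of $N(N-1)/2$ of the $w_j$ and of the reversal within each block. The operators attached to the latter only relabel the free waves $E^0$. The $N$-body scattering operator is therefore a product of $N(N-1)/2$ two-body operators. For $\FF=\C$, the braid relations among the $S_m$ were obtained by direct computation in \cite{dm}, in the context of spin chains.

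\section{Applications}

\subsection{Interacting diffusions}
Let $\FF=\R$, $n_j=n$ and $\xi_j=I$. For $\lambda\in\R^N$, O'Connell considers the diffusion on $\X$ with generator
$$L_\lambda=\psi_\lambda^{-1}\circ\Big(H-n\sum_j\lambda_j^2\Big)\circ\psi_\lambda .$$
He shows that, for suitable random initial conditions, its first coordinate has the law of the last particle in his system of matrix Brownian motions with one-sided interactions \cite[Section 7.5]{oc}. Theorem \ref{heat} makes this law explicit.

\begin{cor}
The diffusion with generator $L_\lambda$ has transition density
$$e^{-tn\sum_j\lambda_j^2}\,\frac{\psi_\lambda(X')}{\psi_\lambda(X)}\,h_t(X,X')$$
with respect to $\mu$, where $h_t$ is given by \eqref{hk}. As $t\to\infty$,
$$h_t(X,X')\sim\frac{1!\,2!\cdots(M-1)!}{(2\pi)^{M/2}}\,\frac{e^{-t\|\rho^0\|^2}}{(2t)^{M^2/2}}\int_K\Psi_{0,k}(X)\Psi_{0,k}(X')\,dk.$$
\end{cor}

\begin{proof}
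The first statement is the usual formula for a Doob transform; the martingale problem is well posed by \cite[Appendix B]{oc}. For the second, rescale $\zeta$ by $t^{-1/2}$ in \eqref{hk}. Since $|\Gamma(ix)|^{-2}\sim x^2$ as $x\to0$, Proposition \ref{conv} and dominated convergence reduce the claim to Mehta's integral.
\end{proof}

\subsection{Baxter operators}
For $X,Z\in\X$, let $Q_\nu(X,Z)$ be given by \eqref{Lambda} without the factor $|Z_N|^{\theta/2}$. For the lattice \eqref{H1}, this is the transpose of the kernel whose Doob transforms drive the discrete-time matrix Whittaker process of Arista, Bisi and O'Connell \cite{abo}.

\begin{cor}
For non-degenerate $\xi$ and $\nu<0$, the integral operator $Q_\nu$ is bounded on $L^2(\X,\mu)$, and $\E_+^*Q_\nu\E_+$ is multiplication by $\prod_{a=1}^M\Gamma(i\zeta_a-\nu)$.
\end{cor}

\begin{proof}
The kernel is dominated by its value at $\xi=0$, which is bounded on $L^2$ by \eqref{gamma} and Schur's test with $\phi^0_0$. Repeat the proof of Proposition \ref{givental}, replacing \eqref{step} by \eqref{gamma} on $\P_M$ with $s=\theta(M-1)/2-\nu$. This gives
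$$Q_\nu\Psi_{z,k}=\prod_a\Gamma(z_a-\nu)\,\Psi_{z,k}$$
for $z\in\D$ with all $z_a>\nu$. Both sides are Laplace transforms of positive measures. So the identity holds, with absolute convergence, for imaginary $z$ and almost all $k$. It remains to integrate against a compactly supported $g$.
\end{proof}

\section{Other groups}

Let $G$ be the identity component of a real algebraic matrix group which is closed under transposition, and let $G=N_0AK_0$ be an Iwasawa decomposition. The symmetric space $\{gg^t:g\in G\}$ takes the place of $\P_M$. Its points are uniquely $we^yw^t$, with $w\in N_0$ and $y\in\mathfrak a=\mathrm{Lie}(A)$. Define $\mu$ and $e_z$ as before, where $\rho$ is a quarter of the sum of the roots of $N_0$, counted with multiplicity. Let $c(z)$ be the continuation of $\int_{N_0^t}e_z(vv^t)dv$, let $\Ch$ be the positive chamber, and let $T$ be the centraliser of $A$ in $K_0$.

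Let $LU$ be a parabolic subgroup containing $TAN_0^t$, with Levi factor $L=L^t$ and unipotent radical $U$. Put
$$\X=\{ll^t:l\in L\},\qquad K=L\cap K_0,\qquad\F=K/T.$$
A superscript $0$ now refers to $L$. Let $\bar u$ be the image of $u\in U$ in $\mathfrak u/[\mathfrak u,\mathfrak u]$, where $\mathfrak u=\mathrm{Lie}(U)$. A coupling is a linear form $\xi$ on this quotient. It is non-degenerate if it does not vanish identically on any non-zero $\mathrm{Lie}(L)$-submodule. Let $V(ll^t)$ be the squared norm of the form $v\mapsto\xi(lvl^{-1})$ on $\mathfrak u$, for the inner product $2\tr(vv^t)$, and set $H=H^0-V$. Define $J$ by \eqref{J2} and $E,E^0$ by \eqref{E}, with $M=\dim\mathfrak a$.

\begin{thm}\label{general}
Lemma \ref{key} and Theorems \ref{heat} and \ref{main} hold for every such $G$, every parabolic subgroup and every non-degenerate $\xi$.
\end{thm}

For a minimal parabolic subgroup, $\F$ is a point and the inversion formula is that of \cite{wal}. In place of the explicit integrals of Section 3, we use a theorem of Beuzart-Plessis \cite{bp}, in the form stated in \cite[Section 4]{wal}. \emph{Let $\ell:N_0^t\to\R$ be a continuous homomorphism which is non-zero on each simple root space. Then $\int_{\ker\ell}e_0(vv^t)^{1-\eps}dv<\infty$ for some $\eps>0$.}

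\begin{proof}
The facts in Sections \ref{harm} and \ref{reduction} hold in this generality \cite{hel1,hel2,gv}, with the Weyl group in place of the symmetric group and with $\gap$ the minimum of the simple roots. The sets $\{r\le R\}$ are compact. Apart from these facts, the proofs of Theorems \ref{heat} and \ref{main} use only Lemma \ref{key}. So it remains to prove that lemma.

Write $\mathbf e(g)=e_0(gg^t)$. The Iwasawa decomposition and (H4) give
\begin{equation}\label{lip}
\|y(gYg^t)-y(gg^t)\|\le\|\gamma(Y)\|,\qquad g\in G.
\end{equation}
Decompose $v\in N_0^t$ as an element of $\ker\ell$ times an element of a one-parameter subgroup. By \eqref{lip} and the theorem just quoted, $\mathbf e^{1-\eps}(1+|\ell|)^{-d}$ is integrable on $N_0^t$ for some $\eps,d>0$. Also, $\mathbf e^{1+\eps'}$ is integrable for all $\eps'>0$. By H\"older's inequality we may therefore take $d$ as small as we like, at the cost of decreasing $\eps$. Now restrict the integral to products $uv'$, where $u\in U$ and $v'$ lies in a compact neighbourhood of the identity in $L\cap N_0^t$. Since $|\ell(u)|\le C\|\bar u\|$, we find that for each $\beta>0$ there is $\eps>0$ with
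\begin{equation}\label{KL}
\int_U\mathbf e(u)^{1-\eps}(1+\|\bar u\|)^{-\beta}du<\infty.
\end{equation}
By (H3) and (H4), $\phi_0(uXu^t,X')\le C(X,X',\eps)\,\mathbf e(u)^{1-\eps}$. This proves (A).

For (B) we integrate by parts in \eqref{J2}. Let $h\in\mathfrak a$ centralise $L$ and act as the identity on $\mathfrak u/[\mathfrak u,\mathfrak u]$. Put $v_s=s^hvs^{-h}$, so that $\xi(lv_sl^{-1})=s\xi(lvl^{-1})$ and $dv_s=s^qdv$ for some $q$. By \eqref{lip}, the derivative of $e_z(v_sv_s^t)$ at $s=1$ is $\la z+\rho,b(v)\ra e_z(vv^t)$, with $b$ bounded and continuous. Let $\Theta(x)=\int_0^1e^{-isx}ds$. Then $|\Theta(x)|\le C(1+|x|)^{-1}$, and $e^{-ix}$ is the derivative of $s\Theta(sx)$ at $s=1$. Changing variables and differentiating at $s=1$, we obtain, for $\Re z$ a positive multiple of $\rho$,
\begin{equation}\label{ibp}
J_{z,k}(X)=e^0_{z,k}(X)\int_U\big(1-q-\la z+\rho,b(v)\ra\big)\,e_z(vv^t)\,\Theta(\xi(lvl^{-1}))\,dv.
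\end{equation}

To control this integral, define
$$\mathcal I(l)=\int_U\mathbf e(v)^{1-\eps}\big(1+|\xi(lvl^{-1})|\big)^{-1}dv.$$
Let $\xi$ range over a compact set of non-degenerate couplings, and let $\|\bar v\|=1$. The functions $l\mapsto\xi(lvl^{-1})$ then form a compact subset of a finite-dimensional space of analytic functions, and none vanishes identically on a component of $L$. Their orders of vanishing on a compact set $\Omega\subset L$ are thus uniformly bounded. Consequently their $(-\beta)$th powers are bounded in $L^2(\Omega)$, for some $\beta>0$. By homogeneity, for all $v$,
$$\big\|(1+|\xi(lvl^{-1})|)^{-1}\big\|_{L^2(\Omega)}\le C(1+\|\bar v\|)^{-\beta}.$$
Minkowski's inequality and \eqref{KL} show that $\mathcal I$ is bounded in $L^2(\Omega)$, for small $\eps$.

By \eqref{lip}, $\mathcal I(ka)$ is comparable to $\mathcal I(k)$ for $a$ in a compact subset of $(L\cap N_0)A$. Hence $\mathcal I$ is also bounded in $L^2(K)$. In \eqref{ibp}, $l$ is of this form $ka$ when $X$ lies in a compact set. It follows that the part of \eqref{ibp} coming from $\{r>R\}$ has norm at most $C(1+\|z\|)e^{-\eps R}$ in $L^2(\F)$. This bound is uniform for $\Re z\in[0,1]\rho$, and locally uniform in $X$ and $\xi$. The part coming from the compact set $\{r\le R\}$ is jointly continuous and is $O(1+\|z\|)$. This proves (B).
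\end{proof}

\appendix

\section{Free propagation}

We use the notation of the proof of Theorem \ref{main}.

\begin{lem}\label{free}
If $\eta$ is small enough and $g\in L^2(B\times\F)$, then the norm of $\E^0g_t$ in $L^2(\W_t)$ tends to $\|g\|_2$ as $t\to+\infty$.
\end{lem}

\begin{proof}
The functions $g$ for which the norm of $\E^0g_t$ outside $\W_t$ tends to zero form a closed subspace. So it suffices to consider
$$g(\zeta,k)=b(\zeta)\overline{E^0_{\zeta,k}(X')},\qquad b\in C_c^\infty(B),\quad X'\in\X.$$
These span a dense subspace: if $g'$ is orthogonal to all of them, then $\E^0(\bar bg')=0$ for all $b$, and $\E^0$ is injective. For such $g$,
$$\E^0g_t(X)=(2\pi)^{-M}\int b(\zeta)e^{-it\|\zeta\|^2}\phi^0_{i\zeta}(X,X')\frac{d\zeta}{|c^0(i\zeta)|^2}.$$
A fixed congruence changes $\gamma(X)$ by a bounded amount. By invariance we may therefore take $X'=I$, provided we replace $\W_t$ by the smaller set $\|\gamma-2t\zeta_0\|\le3\eta t$.

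On this set $\gap(\gamma)\ge\kappa t$, and we insert the expansion (H3) for $\X$. The error is exponentially small. In the terms with $w\ne1$ the phase is non-stationary, because $w\zeta\notin\Ch$. Up to an error smaller than any power of $t$, we are left with
$$e^{\la\rho^0,\gamma\ra}\E^0g_t(X)=(2\pi)^{-M}\int\frac{b(\zeta)}{c^0(-i\zeta)}\,e^{i\la\zeta,\gamma\ra-it\|\zeta\|^2}d\zeta.$$
The right side is a Euclidean wave packet, whose norm outside $\|\gamma-2t\zeta_0\|\le3\eta t$ tends to zero. By (H3) and the Euclidean Plancherel theorem, the squared norm of $\E^0g_t$ on this set tends to
$$\frac{c^0(\rho^0)}{(2\pi)^M}\int\frac{|b(\zeta)|^2}{|c^0(i\zeta)|^2}\,d\zeta=\|g\|_2^2,$$
as required.
\end{proof}

\end{document}
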